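\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\tbe}{\tilde\beta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of Pinelis's Berry--Esseen bound\\ for the Student statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis's explicit Berry--Esseen bounds for self-normalized sums are derived from the classical Berry--Esseen inequality by splitting the sample into two blocks. No linearization, truncation, or numerical optimization is needed. The result is a single inequality, free of sixth moments, that implies all four of his bounds for independent summands and all six for identically distributed ones.
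\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62E17, 60E15.\\
\emph{Keywords:} Berry--Esseen bounds, concentration function, self-normalized sum, Student statistic.

\section{Summary and discussion}\label{intro}

Let $X_1,\dots,X_n$ be independent random variables with zero means. Put
\[
S:=\sum_1^n X_i,\qquad V:=\Big(\sum_1^n X_i^2\Big)^{1/2},\qquad T:=\frac SV,
\]
with $T:=0$ when $V=0$. As in \cite{pin}, write
\[
\beta_p:=\sum_1^n\E|X_i|^p,\qquad \tbe_p:=\sum_1^n\E|X_i^2-\E X_i^2|^{p/2},
\]
and suppose that $0<\beta_3<\infty$. The standard normal distribution function and density are denoted by $\Phi$ and $\varphi$.

\begin{theorem}\label{th:main}
For every $z\in\R$,
\begin{equation}\label{eq:main}
|\P(T\le z)-\Phi(z)|\le1.23\,\frac{\beta_3}{\beta_2^{3/2}}+0.99\,\frac{\tbe_4^{1/2}}{\beta_2}.
\end{equation}
\end{theorem}

The main theorem of Pinelis \cite[Theorem~1.1]{pin} bounds the same quantity by
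\begin{equation}\label{eq:pin}
A_3\frac{\beta_3}{\beta_2^{3/2}}+A_4\frac{\tbe_4^{1/2}}{\beta_2}+A_6\frac{\tbe_6}{\beta_3^3\beta_2^{3/2}},
\end{equation}
where $(A_3,A_4,A_6)$ is any of the triples
\begin{gather*}
(1.61,\ 1.60,\ 1.20),\qquad(2.01,\ 1.02,\ 0.61),\\
(11.38,\ 11.02,\ 11.78\times10^{-6}),\qquad(1.34,\ 125377,\ 1.049\times10^6).
\end{gather*}
Theorem~\ref{th:main} supplies the triple $(1.23,\,0.99,\,0)$, which is smaller than each of these in every coordinate. It therefore contains that theorem in full. (The last term of \eqref{eq:pin} is not scale invariant as printed in \cite{pin}, where the proof is given for $\beta_2=1$. Since $A_6=0$ here, the normalization of that term does not matter.)

For identically distributed summands, \eqref{eq:main} takes the following form.

\begin{corollary}\label{cor:iid}
Let the $X_i$ be independent copies of $X$, where $\E X=0$ and $\E X^2=1$. Put $\rho_3:=\E|X|^3$ and $\rho_4:=\sqrt{\E(X^2-1)^2}$. Then, for every $z\in\R$,
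\[
|\P(T\le z)-\Phi(z)|\le\frac{1.23\rho_3+0.99\rho_4}{\sqrt n}.
\]
\end{corollary}

All six triples in \cite[Theorem~1.2]{pin} have $A_3\ge1.25$ and $A_4\ge0.99$, so that result follows too.

If $n\ge2$, the Student statistic equals $t=T\sqrt{(n-1)/(n-T^2)}$, read as $\pm\infty$ when $T=\pm\sqrt n$. This is an increasing function of $T$, and inverting it as in \cite{pin} gives the next statement.

\begin{corollary}\label{cor:t}
For $n\ge2$ and $z\in\R$, the right-hand side of \eqref{eq:main} also bounds
\[
\Big|\P(t\le z)-\Phi\Big(\frac z{\sqrt{1+(z^2-1)/n}}\Big)\Big|.
\]
\end{corollary}

The point of \eqref{eq:main} and \eqref{eq:pin} is the size of the constants. Bounds of the order $\beta_3/\beta_2^{3/2}$ go back to Bentkus and G\"otze \cite{bg} and to Bentkus, Bloznelis, and G\"otze \cite{bbg}. Shao \cite{shao} proved by Stein's method an explicit bound, which is at most $25\beta_3/\beta_2^{3/2}$. These results need no fourth moments and are not implied by Theorem~\ref{th:main}. For light tails, however, \eqref{eq:main} is much smaller. Take $n=10000$ observations from Student's distribution with $20$ degrees of freedom. The values reported in \cite{pin} are about $0.417$ for Shao's bound and $0.068$ for \eqref{eq:pin} with the second triple. Here $\rho_3<1.67$ and $\rho_4<1.55$, so Corollary~\ref{cor:iid} gives $0.036$.

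The proof in \cite{pin} builds on ideas of Novak \cite{novak} and Nagaev \cite{nagaev}. It linearizes $V$ and, with $\beta_2=1$, applies the classical Berry--Esseen inequality to the variables $X_i-z(X_i^2-\E X_i^2)/2$. This brings in sixth moments, a variance depending on $z$, and a nonlinear remainder. To control them, that proof distinguishes three regimes, uses an inequality from \cite{between} and a l'Hospital-type monotonicity rule, and tunes seven parameters numerically for each triple.

A second known route compares the statistic directly with its linear part, by estimating the probability that the linear part falls in a random interval. Chen and Shao \cite{cs} do this for general statistics by Stein's method, and Pinelis and Molzon \cite{pm} extend their approach and apply it to the Student statistic. In \cite[(2.5)]{cs}, the factor in front of the truncated Lyapunov ratio is $6.1$.

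The proof below also compares $T$ directly with $S$, but it replaces the Stein-type estimate by a local form of Chebyshev's inequality, Lemma~\ref{lem:local}. The classical inequality is applied only to sums of the $X_i$ themselves, so the three difficulties caused by linearization do not arise. The gap between $S$ and $T$ is measured on the scale of $\Phi$, so large deviations need no separate treatment.

\section{Proofs}\label{proofs}

The only outside result used is the classical Berry--Esseen inequality with Shevtsova's constant \cite{shev}, on which \cite{pin} relies as well. It states that if $\xi_1,\dots,\xi_m$ are independent with zero means and $b:=\sum_i\E\xi_i^2\in(0,\infty)$, then
\begin{equation}\label{eq:BE}
\sup_{u\in\R}\Big|\P\Big(\sum_i\xi_i\le u\Big)-\Phi\Big(\frac u{\sqrt b}\Big)\Big|\le\frac{0.56}{b^{3/2}}\sum_i\E|\xi_i|^3.
\end{equation}

By scaling, assume that $\beta_2=1$. Assume also that $\tbe_4<\infty$, since otherwise \eqref{eq:main} is trivial. Write
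\[
\beta:=\beta_3,\qquad r:=\tbe_4^{1/2},\qquad\eta:=V^2-1=\sum_1^n(X_i^2-\E X_i^2),
\]
so that $\E\eta^2=r^2$.

\begin{lemma}\label{lem:local}
Let $g\colon\R\to[0,\infty)$ be a bounded function that is monotone on some interval and vanishes outside it. Then
\[
\E\eta^2g(S)\le r^2\Big(1.15\int_\R g+4.5\,\beta\sup g\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The argument combines two standard devices: conditioning on a part of the sample, and bounding a concentration function by means of \eqref{eq:BE}.

We have $g=\int_0^{\sup g}\ii{g>u}\,du$, and the sets $\{g>u\}$ are intervals. So it is enough to treat the indicator of an interval $I$, of length $|I|$. We may suppose that $\beta<2/9$, since otherwise $4.5\beta\ge1$ and the claim is obvious.

Partition $\{1,\dots,n\}$ into sets $J_1,J_2$ so that the sums $b_j:=\sum_{i\in J_j}\E X_i^2$ have the smallest possible difference $d:=b_1-b_2\ge0$. No $i\in J_1$ has $0<\E X_i^2<d$, because moving it to $J_2$ would decrease $|b_1-b_2|$. Hence
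\[
\beta\ge\sum_{i\in J_1}(\E X_i^2)^{3/2}\ge b_1\sqrt d\ge\tfrac12\sqrt d.
\]
Thus $d\le4\beta^2<\frac15$, and so $b_1,b_2\in[\frac25,\frac35]$.

Let $S_j$ and $\eta_j$ be the parts of the sums $S$ and $\eta$ indexed by $J_j$. By \eqref{eq:BE}, the probability that $S_j$ lies in any given translate of $I$ is at most
\[
q_j:=\frac{|I|}{\sqrt{2\pi b_j}}+\frac{1.12}{b_j^{3/2}}\sum_{i\in J_j}\E|X_i|^3.
\]
Since $b_1+b_2=1$ and $b\mapsto b^{-1/2}$ is convex,
\[
q_1+q_2\le\frac{\sqrt{5/2}+\sqrt{5/3}}{\sqrt{2\pi}}\,|I|+1.12\Big(\frac52\Big)^{3/2}\beta\le1.15|I|+4.5\beta.
\]
Conditioning on $(X_i)_{i\in J_1}$ gives $\E\eta_1^2\ii{S\in I}\le q_2\E\eta_1^2$, and likewise with the indices exchanged. As $\E\eta_1^2+\E\eta_2^2=r^2$, the Minkowski and Cauchy--Schwarz inequalities yield
\[
\E\eta^2\ii{S\in I}\le\Big(\sqrt{q_2\E\eta_1^2}+\sqrt{q_1\E\eta_2^2}\,\Big)^2\le r^2(q_1+q_2).\qedhere
\]
\end{proof}

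\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to consider $z>0$: the other values follow by changing the signs of the $X_i$ and taking one-sided limits. Since $S\le0$ implies $T\le z$, \eqref{eq:BE} gives
\begin{equation}\label{eq:trivial}
\tfrac12-0.56\beta\le\P(T\le z)\le1.
\end{equation}
This proves \eqref{eq:main} if $0.99r\ge\frac12$. If $r=0$, then $T=S$ almost surely and \eqref{eq:BE} applies. So assume that $0<r<\frac{50}{99}$.

\medskip
\emph{Step 1 (reduction).}\quad We shall show that, whenever $0<x<y$ and $\Phi(y)-\Phi(x)=0.4r$,
\begin{equation}\label{eq:claim}
p:=\max\big\{\P(S\le x,\,T>y),\ \P(T\le x,\,S>y)\big\}\le0.67\beta+0.59r.
\end{equation}
Together with \eqref{eq:BE}, this gives
\begin{align*}
\P(T\le x)&\le\P(S\le y)+p\le\Phi(x)+1.23\beta+0.99r,\\
\P(T\le y)&\ge\P(S\le x)-p\ge\Phi(y)-1.23\beta-0.99r.
\end{align*}
To obtain \eqref{eq:main}, take $x=z$ in the first line and $y=z$ in the second. The first choice is unavailable only if $1-\Phi(z)\le0.4r$, and the second only if $\Phi(z)-\frac12\le0.4r$. In either case the required one-sided bound follows from \eqref{eq:trivial}.

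\medskip
\emph{Step 2 (use of the lemma).}\quad Put $a:=x/y\in(0,1)$ and
\[
f(v):=\frac1{(1-v^2)^2}-1=\frac{v^2(2-v^2)}{(1-v^2)^2}=\sum_{k\ge1}(k+1)v^{2k},\qquad0\le v<1.
\]
On the first event in \eqref{eq:claim} we have $0<V<S/y\le a$, whence $\eta^{-2}\le1+f(S/y)$. On the second we have $V\ge1/v$ with $v:=x/S\in(0,a)$, whence $\eta^{-2}\le v^4/(1-v^2)^2\le v^2f(v)$. So the indicator of the $j$th event is at most $\eta^2(1+g_j(S))$, where
\[
g_1(s):=f(s/y)\ii{0<s\le x},\qquad g_2(s):=(x/s)^2f(x/s)\ii{s>y}.
\]
Both functions satisfy the hypotheses of Lemma~\ref{lem:local} and are bounded by $f(a)$. Their integrals are $y\int_0^af$ and $x\int_0^af$, respectively. Therefore
\begin{equation}\label{eq:p}
p\le r^2\Big(1+1.15\,y\int_0^af+4.5\,\beta f(a)\Big).
\end{equation}

\medskip
\emph{Step 3 (the constants).}\quad For $u>0$ we have $u\varphi(u)\le\varphi(1)<0.242$ and $u^2\varphi(u)\le2\varphi(\sqrt2)<0.3$. Hence $0.4r=\int_x^y\varphi$ is at most $0.242\ln(y/x)$ and at most $0.3(1/x-1/y)$. It follows that
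\begin{equation}\label{eq:gap}
\ell:=\ln\frac1a\ge1.65r\qquad\text{and}\qquad\frac x{1-a}\le\frac3{4r}.
\end{equation}
By \eqref{eq:gap} and the inequality $1+a\ge2\sqrt a$,
\[
y\int_0^af=x\sum_{k\ge1}\frac{k+1}{2k+1}\,a^{2k}
\le\frac{2xa^2}{3(1-a^2)}\le\frac{xa^{3/2}}{3(1-a)}\le\frac{e^{-2.475r}}{4r}.
\]
Next, $a(2-a^2)\le0.4(1+a)^2$, because
\[
8(1+a)^2-20a(2-a^2)=(2a-1)^2(5a+7)+(1-a)>0.
\]
Consequently, by \eqref{eq:gap} again,
\[
f(a)\le\frac{0.4a}{(1-a)^2}=\frac{0.4}{(2\sinh(\ell/2))^2}\le\frac{0.4}{\ell^2}\le\frac{0.147}{r^2}.
\]
Substituting these two estimates into \eqref{eq:p}, we get
\[
p\le0.67\beta+r\,\big(r+0.29e^{-2.475r}\big).
\]
The expression in parentheses increases in $r\ge0$, since $0.29\times2.475<1$. At $r=\frac{50}{99}$ it equals $\frac{50}{99}+0.29e^{-5/4}<0.506+0.084=0.59$. This proves \eqref{eq:claim}, and with it the theorem.
\end{proof}

\end{document}
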